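\documentclass[10pt]{amsart}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\So}{\Sigma_\circ}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[The Benjamin-Ono equation]{Solutions of the Benjamin-Ono equation which agree outside a compact set at two times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study unique continuation at infinity for pairs of real solutions of the Benjamin-Ono equation. We prove that two different smooth solutions can coincide outside a compact set at two prescribed times, and that such pairs are dense in $H^s(\R)\times H^s(\R)$. Hence no decay of the difference at two times implies uniqueness, in contrast with the Korteweg-de Vries and nonlinear Schr\"odinger equations. We also prove that every such pair is real analytic near infinity at those times, so that uniqueness does hold for a generic solution. Finally, polynomial decay of any fixed order is insufficient even if it is assumed at all times.
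\end{abstract}
\maketitle

\section{Introduction}

We consider real valued solutions of the initial value problem (IVP) for the Benjamin-Ono (BO) equation
\begin{equation}\label{BO}
\begin{cases}
\partial_t u+\mathcal H\partial_x^2u+u\partial_xu=0,\qquad t,x\in\R,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
where $\mathcal H$ is the Hilbert transform, with symbol $-i\,\mathrm{sgn}(\xi)$. The equation describes internal waves in deep water \cite{Be}, \cite{On}, and it is completely integrable. The IVP is globally well-posed in $H^s(\R)$ for $s\ge1$ \cite{Ta}, for $s\ge0$ \cite{IoKe}, and for $s>-1/2$ \cite{KLV}.

Our subject is the following question: if the difference of two solutions decays fast enough in $x$ at two different times, must the solutions be equal?

For the classical local dispersive models the answer is yes. Two suitable solutions of a generalized Korteweg-de Vries equation are equal if they agree on a half-line at two times \cite{KPV1}. It is even enough that their difference belong to $L^2(e^{cx_+^{3/2}}dx)$ at two times, with $c$ large \cite{EKPV2}. For nonlinear Schr\"odinger equations the same holds with Gaussian weights \cite{EKPV1}.

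For the BO equation the question has been studied in the spaces
\[
Z_{s,r}=H^s(\R)\cap L^2(|x|^{2r}dx),\qquad \dot Z_{s,r}=\{f\in Z_{s,r}:\widehat f(0)=0\}.
\]
Sharpening results of Iorio \cite{Io1}, \cite{Io2}, Fonseca and Ponce proved:

\begin{TA}$($\cite{FoPo}$)$ The IVP \eqref{BO} is globally well-posed in $\dot Z_{s,r}$ for $5/2\le r<7/2$, $s\ge r$. A solution $u\in C([0,T]:\dot Z_{3,3})$ which lies in $Z_{7/2,7/2}$ at three different times is identically zero.
\end{TA}

Here one of the two solutions is zero. Fonseca, Linares and Ponce asked whether the theorem extends to arbitrary pairs, and found that it does not with the same weight:

\begin{TB}$($\cite{FLP}$)$ There are solutions $u_1\ne u_2$ such that $u_1-u_2\in L^\infty([-T,T]:Z_{4,4})$ for every $T>0$.
\end{TB}

They observed that a uniqueness theorem for pairs would require $r\ge9/2$. They also showed that three times cannot be replaced by two in Theorem A, and Flores \cite{Fl} extended this to $r<11/2$; see also \cite{Cu}. All these examples have a fixed polynomial rate, so they leave room for a theorem with stronger weights, like those in \cite{EKPV1}, \cite{EKPV2}. Local unique continuation does hold for pairs: two solutions which agree on an open subset of space-time are equal \cite{KPV2}. Unique continuation at infinity for two arbitrary solutions is listed as an open problem by Linares and Ponce \cite[Section 3]{LiPo}.

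We show that for two times the answer is negative for every weight. Our main results are Theorems \ref{T1}--\ref{T3} below.

\begin{theorem}\label{T1}
Let $t_1<t_2$, $s\ge0$, $\epsilon>0$, and let $f_1,f_2\in H^s(\R)$ be real valued. There exist two different real solutions $u_1,u_2$ of the BO equation such that

(i) $u_1,u_2\in C(\R:\dot Z_{s',r})$ for all $s'\ge0$ and all $r\in(1/2,7/2)$;

(ii) $u_1(\cdot,t_j)-u_2(\cdot,t_j)\in C_0^\infty(\R)$ for $j=1,2$;

(iii) $\|u_1(\cdot,t_1)-f_1\|_{H^s}+\|u_2(\cdot,t_1)-f_2\|_{H^s}<\epsilon$.

\noindent Moreover $\|u_1\|_{L^2}\neq\|u_2\|_{L^2}$, and for every $t\in\R$
\begin{equation}\label{tail}
\lim_{|x|\to\infty}x^4(u_1-u_2)(x,t)=-\frac{3}{2\pi}\big(\|u_1\|_{L^2}^2-\|u_2\|_{L^2}^2\big)(t-t_1)(t-t_2).
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Let $u_1\ne u_2$ be real solutions in $C(\R:H^2(\R))$ and let $t_1\neq t_2$. Assume that $(u_1-u_2)(\cdot,t_1)$ has compact support.

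(i) If $u_1(\cdot,t_2)=u_2(\cdot,t_2)$ on an open interval $\mathcal I$, then $u_1(\cdot,t_2)$ is real analytic on $\mathcal I$, except possibly on a discrete subset of $\mathcal I$.

(ii) If $(u_1-u_2)(\cdot,t_2)$ has compact support, then $u_1(\cdot,t_1)$ and $u_1(\cdot,t_2)$ are real analytic outside a compact set.
\end{theorem}

\begin{theorem}\label{T3}
(i) Let $r>0$ and let $f\in\mathcal S(\R)$ be real valued. There are arbitrarily small real $p\in C_0^\infty(\R)$, $p\neq0$, such that the solutions $u_1,u_2$ with data $f+p$, $f-p$ satisfy $u_1-u_2\in C(\R:Z_{s,r})$ for all $s$.

(ii) Let $u_1,u_2$ be real solutions with data in $\mathcal S(\R)$ and let $\delta>0$. If $e^{\delta|x|}(u_1-u_2)(\cdot,t)\in L^2(\R)$ for infinitely many $t$, then $u_1\equiv u_2$.
\end{theorem}

\underline{Remarks}: (a) Theorem \ref{T1} is a nonlinear phenomenon, although the solutions can be arbitrarily small. A solution of $\partial_tv+\mathcal H\partial_x^2v=0$ with compact support at two times is zero, because $\widehat v(\xi,t_1)$ and $e^{-i(t_2-t_1)\xi|\xi|}\widehat v(\xi,t_1)$ are then both entire.

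(b) By \eqref{tail}, the difference in Theorem \ref{T1} is not in $L^2(|x|^7dx)$ at any time other than $t_1,t_2$.

(c) The functions which are analytic outside a compact set form a meager subset of $H^s(\R)$. So by Theorem \ref{T2}, if $u_1(\cdot,t_1)$ lies in a residual subset of $H^s(\R)$, $s\ge2$, then no other solution agrees with $u_1$ outside a compact set at $t_1$ and at a second time. By Theorem \ref{T1} the exceptional set is dense.

(d) Theorem \ref{T3} is elementary once the tools for Theorem \ref{T1} are in place. Its part (i) extends Theorem B to every $r$.

(e) We do not control the size of the supports in Theorem \ref{T1}. We do not know whether compact support of the difference at three times, or at some larger finite number of times, implies uniqueness.

\vskip.1in
The idea of the proof of Theorem \ref{T1} is the following. Between $t_1$ and $t_2$ the difference $u_1-u_2$ has a tail of size $x^{-4}$. Add the \emph{same} function $p$ to both data. This does not change the difference at time $t_1$. But $p$ interacts with the tail, and far from the origin the primitive of the difference at time $t_2$ changes roughly by
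\[
c\,x^{-2}e^{-(t_2-t_1)\mathcal H\partial_x^2}(x^{-2}p),\qquad c\ne0 .
\]
This operator can be inverted with a finite loss, so the common part of the two solutions can be used to cancel the far field of their difference. We do this by a Nash-Moser iteration.

The main step is an exact description of the linearized flow (Proposition \ref{P2}). Its kernel is the squared modulus of a Fresnel integral plus a function which is smooth on the torus $(\R\cup\{\infty\})^2$. We obtain it by combining G\'erard's explicit formula \cite{Ge}, in the form used by Gassot, G\'erard and Miller \cite{GGM}, with the gauge transform of Tao \cite{Ta}. We work with functions having a complete expansion in powers of $1/x$, for which the threshold $7/2$ of Theorem A disappears. The first term of such an expansion is already allowed in \cite{GGM}.

Section 2 contains the function spaces, the study of the linearized flow and the iteration scheme. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in sections 3, 4 and 5.

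\section{Preliminary Estimates}

Replacing $u(x,t)$ by $-\frac12u(-x,t)$, we work from now on with the equation
\begin{equation}\label{eq}
\partial_tu=\partial_x(|D|u-u^2),\qquad D=-i\partial_x .
\end{equation}
By time translation, scaling and the symmetry $u\mapsto u(-x,-t)$, we may take $t_1=0$ and $t_2=1/2$. We write $a=u(\cdot,0)$ and $b=u(\cdot,1/2)$.

We set $\widehat f(\xi)=\int e^{-ix\xi}f\,dx$. The projection onto positive frequencies is $\Pi$, its range is $L^2_+$, and $\Pi_-=1-\Pi$, $f_+=\Pi f$, $f_-=\Pi_-f$. Elements of $L^2_+$ are identified with their holomorphic extensions to the upper half-plane.

\vskip.1in
\underline{The spaces $\Sigma^k$}. Define $X$ by $\widehat{Xf}=i\partial_\xi\widehat f$, where the derivative is taken separately on each open half-line. Then $X$ commutes with $\Pi$ and with complex conjugation, and $[X,D]=i$. A function $f\in L^2$ is in the domain of $X$ if and only if $xf\in L^2+\C$, and then
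\begin{equation}\label{X}
xf=Xf+c_1(f),\qquad c_1(f)=\frac{i}{2\pi}\big(\widehat f(0^+)-\widehat f(0^-)\big).
\end{equation}
In particular $c_1(\Pi f)=\frac i{2\pi}\int f$ if also $f\in L^1$. Let $\Sigma^k$ be the Hilbert space with norm
\[
\|f\|_k^2=\sum_{j+l\le k}\|D^jX^lf\|_{L^2}^2,\qquad\text{and let}\qquad \Sigma=\bigcap_k\Sigma^k .
\]
Thus $\|\cdot\|_0$ is the $L^2$-norm. Put $c_j(f)=c_1(X^{j-1}f)$, so that $|c_j(f)|\le C\|f\|_j$. By \eqref{X},
\[
f=\sum_{j=1}^nc_j(f)x^{-j}+x^{-n}X^nf .
\]
The space $\C+\Sigma$ is the space of smooth functions on the circle $\R\cup\{\infty\}$. Indeed, it is stable under $\partial_x$ and $x^2\partial_x$, and conversely the smooth functions vanishing at $\infty$ are stable under $D$ and $X$. The conditions $c_1(f)=\dots=c_k(f)=0$ say that $\widehat f$ is in $H^k$ across $0$. Hence
\begin{equation}\label{closure}
\text{the closure of $C_0^\infty$ in $\Sigma^k$ is }\{f:c_1(f)=\dots=c_k(f)=0\}.
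\end{equation}
We denote by $\Sigma_\R$ the real elements of $\Sigma$, and put
\[
\So=\{f\in\Sigma_\R:c_1(f)=c_2(f)=0\},\qquad J=X^2+1 .
\]
For $f\in\Sigma$, \eqref{X} gives
\begin{equation}\label{J}
\begin{aligned}
&J\frac{f}{1+x^2}=f,\qquad J\frac f{x-i}=(X+i)f,\\
&(1+x^2)f=Jf+c_2(f)\quad\text{if }c_1(f)=0 .
\end{aligned}
\end{equation}
In particular $J$ is injective on $\So$.

Extend $\widehat f$ from each half-line to $\R$ by Seeley's operator \cite{Se}, and expand in Hermite functions. This gives $\varphi_n\in\Sigma$ and linear functionals $\tau_n$, $n\ge1$, with $f=\sum\tau_n(f)\varphi_n$ and
\[
\sum n^k|\tau_n(f)|^2\le C_k\|f\|_k^2,\qquad\Big\|\sum t_n\varphi_n\Big\|_k^2\le C_k\sum n^k|t_n|^2 .
\]
So the finite rank operators $P_Nf=\sum_{n\le N^2}\tau_n(f)\varphi_n$ satisfy
\begin{equation}\label{smooth}
\|P_Nf\|_k\le C_kN^{k-j}\|f\|_j,\quad\|f-P_Nf\|_j\le C_kN^{j-k}\|f\|_k,\quad j\le k .
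\end{equation}
The usual interpolation inequalities follow, and $\Sigma^{k+1}$ is compactly embedded in $\Sigma^k$.

Let $\mathcal K$ be the space of functions $\kappa(y,z)$ such that, for all $k$,
\[
\|\kappa\|_k^2=\int\|\kappa(y,\cdot)\|_k^2\,dy+\int\|\kappa(\cdot,z)\|_k^2\,dz<\infty .
\]
These two integrals are the squared Hilbert-Schmidt norms, from $L^2$ to $\Sigma^k$, of the operator $f\mapsto\int\kappa(y,\cdot)f(y)dy$ and of its adjoint. One has
\begin{equation}\label{tensor}
\kappa=\sum\kappa_{mn}\varphi_m(y)\varphi_n(z),\qquad|\kappa_{mn}|\le C_k(m+n)^{-k/2}\|\kappa\|_k .
\end{equation}
Therefore a linear estimate for products $\mu(y)\nu(z)$ extends to $\mathcal K$, with each factor $\|\mu\|_j\|\nu\|_l$ replaced by $\|\kappa\|_{j+l+5}$. We write $c_j^y,c_j^z$ for $c_j$ acting in the indicated variable.

\begin{definition}
A map $\Psi$ between spaces with increasing sequences of norms is \emph{tame} if there is an integer $d$ such that, for every $k$, $\Psi$ is continuous from $\|\cdot\|_{k+d}$ to $\|\cdot\|_k$ and
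\[
\|\Psi(w)\|_k\le C_k(1+\|w\|_{k+d}).
\]
Here $C_k$ depends on $w$ only through a bound for $\|w\|_d$. A family of real-linear operators $A_w$ is tame if $(w,f)\mapsto A_wf$ is tame. It has \emph{order $m$} if in addition, for some $d$ and all $k\geq d$,
\[
\|A_wf\|_k\le C_k\big(\|f\|_{k+m}+(1+\|w\|_{k+d})\|f\|_d\big).
\]
We write $A_wf\equiv A_w'f$ if $A_w-A_w'$ has order $-1$.
\end{definition}

Compositions of tame maps are tame, and orders add. By interpolation it is enough to check continuity for $k=0$. By homogeneity every tame family has some order.

Let $W=e^{iD^2/2}\Pi$. Then $W$ and $W^*$ have order $0$, $XW=W(X-D)$, and for $f\in L^1\cap L^2$
\[
Wf(z)=\frac1{2\pi i}\int h_0(y,z)f(y)\,dy,\qquad h_0(y,z)=i\int_0^\infty e^{i(z-y)\xi+i\xi^2/2}d\xi .
\]
The Fresnel integral $h_0$ is smooth and bounded, and $(z-y+D_z)h_0=-1$. As $z-y\to+\infty$ it has an expansion in odd powers of $(z-y)^{-1}$, with first term $-(z-y)^{-1}$.

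\begin{lemma}\label{L1}
(i) For $k\ge1$, $\|fg\|_k\le C_k(\|f\|_1\|g\|_k+\|f\|_k\|g\|_1)$. On $\C+\Sigma$ the map $f\mapsto e^f$ is tame, and so is $f\mapsto(1+f)^{-1}$ for $\|f\|_1$ small.

(ii) For $\mu\in\C+\Sigma$, the Hankel operators $\Pi_-\mu\Pi$ and $\Pi\mu\Pi_-$ have kernels in $\mathcal K$, with $k$-th norm at most $C_k\|\mu\|_{k+1}$.

(iii) For $\kappa\in\mathcal K$, the operator with kernel $\kappa$ has every order, and the operator with kernel $\kappa h_0$ has order $-1$. In particular $\nu W\mu\equiv0$ for $\mu,\nu\in\Sigma$.
\end{lemma}

\begin{proof}
By \eqref{X}, $X^l(fg)=fX^lg+\sum_{j=1}^lc_j(g)X^{l-j}f$. The Leibniz rule and $\|\cdot\|_{L^\infty}\le C\|\cdot\|_1$ give
\[
\|fg\|_k\le C_k\sum_{j=1}^k\|f\|_j\|g\|_{k+1-j},
\]
and interpolation gives the product estimate. Splitting $f^n$ repeatedly into two nearly equal factors, we get $\|f^n\|_k\le C_kn^{C_k}(C\|f\|_1)^{n-1}\|f\|_k$ with $C$ independent of $k$. Summing the power series proves (i).

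In Fourier variables the Hankel operators have kernels $\widehat\mu(\mp(\xi+\eta))/2\pi$, $\xi,\eta>0$. This gives (ii).

The first claim in (iii) follows from the Cauchy-Schwarz inequality. Let $\mu,\nu\in\Sigma$. We have $x\nu\in\C+\Sigma$, $X(\nu g)=x\nu g$ and $\nu Xg=x\nu g-c_1(g)\nu$. Also
\[
D(\nu W\mu f)=(D\nu)W\mu f+\nu W(x\mu f)-\nu XW\mu f .
\]
Hence, by (i), $\|\nu W\mu f\|_{k+1}$ is at most
\[
C_k\|\mu\|_2\|\nu\|_2\|f\|_k+C_k\big(\|\mu\|_{k+1}\|\nu\|_2+\|\mu\|_2\|\nu\|_{k+1}\big)\|f\|_1 .
\]
We conclude by \eqref{tensor}.
\end{proof}

By \eqref{tensor} and (i), the following operations on $\mathcal K$ are tame: products, multiplication by an element of $\C+\Sigma$ in either variable, and the action of $X$, $D$ or $c_j$ in either variable.

\vskip.1in
\underline{The explicit formula}. On $L^2_+$ let $T_uf=\Pi(uf)$ and $L_u=D-T_u$. The next result is contained in \cite[Theorem 2 and Section 3]{Ge}. For \eqref{explicit} with general $f$, see also \cite[Lemma 4.1]{GGM} and its proof.

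\begin{theorem}\label{TG}$($\cite{Ge}$)$
Let $u\in C(\R:H^2(\R))$ be a real solution of \eqref{eq}. Let $V'=i(T_{|D|u}-T_u^2)V$, $V(0)=1$, and put $\Omega_t=V(t)e^{itL_a^2}$. Then $\Omega_t$ is unitary on $L^2_+$,
\[
L_{u(t)}\Omega_t=\Omega_tL_a,\qquad \Omega_ta_+=u_+(t),
\]
and, for $f\in L^2_+$ and $\im z>0$,
\begin{equation}\label{explicit}
\Omega_tf(z)=\frac1{2\pi i}\,\widehat g(0^+),\qquad g=(X-2tL_a-z)^{-1}f .
\end{equation}
\end{theorem}

For $g\in\Sigma^1\cap L^2_+$, \eqref{explicit} reads $[\Omega_t(X-2tL_a-z)g](z)=-c_1(g)$. By \eqref{X} this means that
\begin{equation}\label{inter}
X\Omega_tg=\Omega_t(X-2tL_a)g,\qquad c_1(\Omega_tg)=c_1(g).
\end{equation}
The adjoint $\Omega_t^*$ is the operator of Theorem \ref{TG} for the solution $u(t+\cdot)$ at time $-t$. Hence also
\begin{equation}\label{inter*}
X\Omega_t^*g=\Omega_t^*(X+2tL_{u(t)})g,\qquad c_1(\Omega_t^*g)=c_1(g).
\end{equation}
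In particular, both operators preserve $\Sigma^1\cap L^2_+$. Finally, for $g\in H^2\cap L^2_+$ the function $f=\Omega_tg$ solves
\begin{equation}\label{lax}
\partial_tf=i(T_{|D|u}-T_u^2+L_u^2)f=-i\partial_x^2f-2\partial_x\Pi(uf)+2(\partial_xu_+)f .
\end{equation}

\begin{lemma}\label{L2}
Let $a\in\Sigma_\R$, $f\in\Sigma\cap L^2_+$, $k\geq1$ and $|t|\le T$. Then
\[
\|u(t)\|_k\le C\|a\|_k,\qquad\|\Omega_tf\|_k+\|\Omega_t^*f\|_k\le C(\|f\|_k+\|a\|_k\|f\|_1),
\]
with $C=C(k,T,\|a\|_1)$. The functions $u(t)$, $\Omega_tf$, $\Omega_t^*f$ are continuous in $t$ with values in $\Sigma$, and tame in $(a,f)$ uniformly for $|t|\le T$.
\end{lemma}

\begin{proof}
We use \eqref{inter} and $D\Omega_tf=\Omega_tL_af+T_{u(t)}\Omega_tf$. The conservation laws bound $u(t)$ in $H^1$, so the estimate for $\Omega_t$ holds for $k=1$. Suppose it holds for $k$. Taking $f=a_+$ gives the estimate for $\|u(t)\|_k$. The two identities and Lemma \ref{L1} then give
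\[
\|\Omega_tf\|_{k+1}\le C(\|f\|_{k+1}+\|a\|_k\|f\|_2),
\]
and interpolation completes the induction. The estimate for $\Omega_t^*$ follows by starting from $u(t)$. Continuity in $L^2$ with respect to $a$ follows from the energy estimate for \eqref{eq} and Duhamel's formula for \eqref{lax}. Interpolation gives continuity in the other norms.
\end{proof}

Let $\Omega=\Omega_{1/2}$. For $g\in H^2\cap L^2_+$ and $\im z\ge0$ put
\[
R_zg(x)=\frac{g(x)-g(z)}{x-z},\qquad\widehat{R_zg}(\xi)=i\int_0^\infty e^{iz\eta}\,\widehat g(\xi+\eta)\,d\eta\quad(\xi>0).
\]
Then $(X-z)R_zg=g$. As a function of $z$ with values in $L^2_+$, $R_zg$ is bounded and continuous for $\im z\ge0$, and holomorphic for $\im z>0$. Define
\[
F(\cdot,z)=1-\Omega^*R_zb_+,\qquad h(\cdot,z)=\overline{\Omega^*[(\cdot-\bar z)^{-1}]},
\]
the latter for $\im z>0$. By Cauchy's formula
\[
\Omega\Pi g(z)=\frac1{2\pi i}\int h(y,z)g(y)\,dy .
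\]
When two solutions are involved, we attach the indices $1,2$ to all these objects.

\begin{proposition}\label{P1}
(i) Let $a\in H^2(\R)$ be real and let $I$ be a bounded interval. The $L^2(I)$-valued functions $h(\cdot,z)$ and $\partial_zh(\cdot,z)$ extend continuously to $\im z\ge0$, and for real $z$
\begin{equation}\label{ode}
(z-y+D_z-b(z))\,h=-\overline F .
\end{equation}

(ii) Let $a_1,a_2\in H^2(\R)$ be real, with $a_1-a_2$ compactly supported. Then for $\im z\ge0$
\begin{equation}\label{diff}
2\pi i\,\Pi(b_1-b_2)(z)=\int(a_1-a_2)h_1F_2\,dy=\int(a_1-a_2)h_2F_1\,dy .
\end{equation}
On the real line, $\mathcal N(z)=\int(a_1-a_2)h_1\overline{h_2}\,dy$ satisfies
\begin{equation}\label{N}
D\mathcal N=(b_1-b_2)(\mathcal N+2\pi i).
\end{equation}
\end{proposition}

\begin{proof}
For $\chi\in C_0^\infty$ we have
\[
\Pi[(x+D-b)\chi]=(X+L_b)\Pi\chi-\frac1{2\pi i}\int R_zb_+\,\chi(z)\,dz,
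\]
the last term being $\Pi(b\,\Pi_-\chi)$. We apply $\Omega^*$ and use \eqref{inter*} and \eqref{X}:
\[
\Omega^*\Pi[(x+D-b)\chi]-y\,\Omega^*\Pi\chi=\frac1{2\pi i}\int F(y,z)\chi(z)\,dz .
\]
Taking the scalar product with $g\in L^2(I)$ gives, in the sense of distributions on $\R$,
\[
(z+D-b)\Omega\Pi g-\Omega\Pi(yg)=-\frac1{2\pi i}\int\overline{F(y,z)}\,g(y)\,dy .
\]
So the functions $\Omega\Pi g$ with $\|g\|_{L^2(I)}\le1$ are bounded in $L^2\cap H^1_{loc}$. By the same identity, their derivatives are locally bounded and equicontinuous. By Poisson's formula, these functions and their derivatives are locally equicontinuous on the closed upper half-plane. This proves (i).

Let $\im z>0$ and $f=\Omega_2^*R_z\Pi b_2\in\Sigma^1$. By \eqref{inter}, $(X-L_{a_2}-z)f=\Pi a_2$. Therefore
\[
(X-L_{a_1}-z)f=\Pi a_1-\Pi\big((a_1-a_2)F_2\big).
\]
Applying \eqref{explicit} to these two identities, we find
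\[
\Pi b_2(z)=-c_1(f)=\Pi b_1(z)-\Omega_1\Pi\big((a_1-a_2)F_2\big)(z).
\]
This is the first formula in \eqref{diff}. The second follows by exchanging the indices, and both extend to real $z$ by continuity. Finally, \eqref{ode} gives
\[
D_z(h_1\overline{h_2})=(b_1-b_2)h_1\overline{h_2}+h_1F_2-\overline{h_2F_1},
\]
and \eqref{N} follows from \eqref{diff}.
\end{proof}

\underline{The linearized flow}. For $\alpha\in\So$ let $u$ be the solution with $a=\alpha'$, and put
\[
\alpha(t)=\alpha+\int_0^t(|D|u-u^2)\,dt',\qquad\beta=S(\alpha)=\alpha(1/2).
\]
Then $\partial_x\alpha(t)=u(t)$. Both $|D|u=\partial_x^2\mathcal H\alpha(t)$ and $u^2$ lie in $\So$, so $S$ is a tame map of $\So$ into itself.

Let $S'(\alpha)v$ be the value at $t=1/2$ of the solution of $\partial_t\dot\alpha=\partial_x|D|\dot\alpha-2u\partial_x\dot\alpha$ with $\dot\alpha(0)=v$. The difference $\delta$ of the evolutions of $\alpha+v$ and $\alpha$ solves
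\[
\partial_t\delta=\partial_x|D|\delta-(2u+\partial_x\delta)\partial_x\delta .
\]
The standard energy estimates give $\|\delta(t)\|_{H^2}\le C\|v\|_{H^2}$ for $0\le t\le1/2$, and
\begin{equation}\label{taylor}
\|S'(\alpha)v\|_0\le C\|v\|_0,\qquad\|S(\alpha+v)-S(\alpha)-S'(\alpha)v\|_0\le C\|v\|_2^2,
\end{equation}
for $\alpha,v$ bounded in $\Sigma^4$.

\begin{proposition}\label{P2}
There is a tame map $\alpha\mapsto q$ from $\So$ to $\mathcal K$ such that, for real $y,z$,
\begin{equation}\label{struct}
h(y,z)=e^{i\beta(z)-i\alpha(y)}\big(h_0(y,z)+q(y,z)\big).
\end{equation}
It satisfies
\begin{equation}\label{coef}
c_1^zq=1-e^{i\alpha},\qquad c_2^zq=y(1-e^{i\alpha})-e^{i\alpha}a_-,\qquad c_1^yq=e^{-i\beta}-1 .
\end{equation}
For $v\in\So$ one has $S'(\alpha)v\in\So$ and
\begin{equation}\label{lin}
S'(\alpha)v\,(z)=-\frac1{2\pi}\int|h_0+q|^2(y,z)\,v'(y)\,dy .
\end{equation}
\end{proposition}

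\begin{proof}
If $f$ solves \eqref{lax}, a direct computation using $\partial_xu-i|D|u=2\partial_xu_-$ gives
\[
(\partial_t+i\partial_x^2)(e^{-i\alpha(t)}f)=2e^{-i\alpha(t)}\partial_x\Pi_-(uf).
\]
We apply $\Pi$ and Duhamel's formula, and obtain the operator identity
\begin{align*}
e^{-i\beta}\Omega\Pi-We^{-i\alpha}={}&(\Pi_-e^{-i\beta}\Pi)\,\Omega\Pi-W(\Pi e^{-i\alpha}\Pi_-)\\
&+2\int_0^{1/2}e^{i(1/2-t)D^2}\Pi e^{-i\alpha(t)}\big(\partial_x\Pi_-u(t)\Pi\big)\,\Omega_t\Pi\,dt .
\end{align*}
Compose on the right with $e^{i\alpha}$. Each term then has the form $AHB$, where $H$, the operator in parentheses, has a tame kernel in $\mathcal K$. The operators $A$ and $B^*$ are bounded on $L^2$, and tame by Lemmas \ref{L1} and \ref{L2}. By the Hilbert-Schmidt description of the norms of $\mathcal K$, $AHB$ has a tame kernel in $\mathcal K$. Calling $q/2\pi i$ the kernel of the sum, we get \eqref{struct}.

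By \eqref{ode},
\[
(z-y+D_z)q=1-e^{i\alpha(y)-i\beta(z)}\overline F .
\]
Iterating $zR_z=-1+R_zX$ gives $F=1+a_+/z+O(z^{-2})$ in $L^2$ as $z\to\infty$. Also $\beta=O(z^{-3})$. Comparing the coefficients of $1$ and of $1/z$ gives the first two formulas in \eqref{coef}. For the third, take adjoints in \eqref{struct}: for $\chi\in C_0^\infty$,
\[
\Omega^*\Pi(e^{i\beta}\chi)=e^{i\alpha}\Big(W^*\chi+\frac i{2\pi}\int\overline q\,\chi\,dz\Big).
\]
Applying $c_1$ and using \eqref{inter*}, we get $\int e^{i\beta}\chi=\int(1+\overline{c_1^yq})\chi$, as required.

Let $v\in C_0^\infty$, $\alpha_1=\alpha+\epsilon v$ and $\alpha_2=\alpha$. By \eqref{struct}, $\mathcal N(z)\to0$ as $z\to+\infty$. So \eqref{N} integrates to
\[
e^{i(\beta_1-\beta_2)}=1+\frac{\epsilon}{2\pi i}\int v'h_1\overline{h_2}\,dy .
\]
Differentiating at $\epsilon=0$ gives \eqref{lin}. It extends to $v\in\So$ by truncation, since $h$ is bounded. For $\alpha=0$ we have $q=0$ and $S'(0)=2\re W$. Hence
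\begin{equation}\label{lin2}
S'(\alpha)v=2\re Wv+\re\frac1{\pi i}\int\overline q\,(h_0+q/2)\,Dv\,dy,
\end{equation}
which belongs to $\Sigma$ by Lemma \ref{L1}. The function $S(\alpha+\epsilon v)-S(\alpha)-\epsilon S'(\alpha)v$ is $O(\epsilon^2)$ in $L^2$ and bounded in $\Sigma^6$, so it is $o(\epsilon)$ in $\Sigma^2$. Thus $S'(\alpha)v\in\So$.
\end{proof}

\underline{The iteration}. The following is a version of the Nash-Moser theorem. The scheme is classical \cite{Mo}, \cite{SR}. We include the proof because we need a neighborhood in a norm which depends only on $d$.

\begin{proposition}\label{P3}
Let $E$ be a Fr\'echet space with increasing norms $\|\cdot\|_k$ and with operators $P_N$ satisfying \eqref{smooth}. Let $d\geq1$, $\mathcal O=\{w\in E:\|w-w_*\|_{2d}<\delta\}$ and $\Phi:\mathcal O\to\So$. Suppose that for $w\in\mathcal O$ there are linear maps $\Phi'(w):E\to\So$ and $Q(w):\So\to E$ with $\Phi'(w)Q(w)=1$, such that for all $k\geq0$
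\begin{gather*}
\|\Phi(w)\|_k\le C_k(1+\|w\|_{k+d}),\qquad\|\Phi'(w)\dot w\|_0\le C\|\dot w\|_d,\\
\|\Phi(w+\dot w)-\Phi(w)-\Phi'(w)\dot w\|_0\le C\|\dot w\|_d^2\qquad(w+\dot w\in\mathcal O),\\
\|Q(w)e\|_k\le C_k\big(\|e\|_{k+d}+(1+\|w\|_{k+d})\|e\|_d\big).
\end{gather*}
Let $\epsilon>0$. If $g\in\So$ and $\|g-\Phi(w_*)\|_{34d}$ is small enough, then $g=\Phi(w)$ for some $w\in \mathcal O$ with $\|w-w_*\|_{2d}<\epsilon$.
\end{proposition}

\begin{proof}
Let $N_0\ge2$, $N_{n+1}=N_n^{3/2}$, $w_0=w_*$, and
\[
e_n=\Phi(w_n)-g,\qquad w_{n+1}=w_n-P_{N_n}Q(w_n)e_n .
\]
Put $A_{n,k}=1+\|w_n\|_k+\|g\|_k$ for $k\geq3d$. As long as the iterates stay in $\mathcal O$, the norms $\|e_n\|_d$ are bounded, and
\[
\|e_n\|_{k-d}+\|Q(w_n)e_n\|_{k-2d}\le C_kA_{n,k},\qquad A_{n+1,k}\le C_kN_n^{2d}A_{n,k}.
\]
Since $\prod_{j<n}N_j\le N_n^2$, it follows that $A_{n,k}\le C_kN_n^{5d}A_{0,k}$. By \eqref{smooth} and the hypotheses,
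\begin{align*}
\|w_{n+1}-w_n\|_{2d}&\le CN_n^{2d}\|e_n\|_d\le C_k\big(N_n^{3d}\|e_n\|_0+N_n^{9d-k}A_{0,k}\big),\\
\|e_{n+1}\|_0&\le C_kN_n^{8d-k}A_{0,k}+C\|w_{n+1}-w_n\|_d^2 .
\end{align*}
If $\|e_n\|_0\le MN_n^{-m}$ and $k\ge2m+6d$, we get
\begin{equation}\label{nm}
\|w_{n+1}-w_n\|_{2d}\le CN_n^{3d-m},\qquad\|e_{n+1}\|_0\le CN_n^{6d-2m},
\end{equation}
with $C=C(k,M,A_{0,k})$.

Take $m=14d$, $M=1$ and $k=34d$. The last bound is then $CN_n^{-d}N_{n+1}^{-m}$. So if $N_0$ is large and $\|g-\Phi(w_*)\|_{34d}\le N_0^{-m}$, induction gives $\|e_n\|_0\le N_n^{-m}$ and $\|w_n-w_*\|_{2d}<\min(\epsilon,\delta)/2$ for all $n$.

Next, \eqref{nm} improves any exponent $m\ge14d$ to $4m/3-4d\ge m+2d/3$. Hence $\|w_{n+1}-w_n\|_{2d}$ decays faster than every power of $N_n$. Interpolating with the bounds on $A_{n,k}$, we see that $w_n$ converges in $E$. Its limit solves $\Phi(w)=g$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

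\underline{Step 1: Pairs which agree to high order at infinity}.

\begin{lemma}\label{L3}
Let $n\ge3$ and $s\geq0$. Consider the pairs of real functions $\alpha_1,\alpha_2\in C_0^\infty$ such that
\begin{equation}\label{base}
\begin{aligned}
&c_j\big(S(\alpha_1)-S(\alpha_2)\big)=0\quad(1\le j\le n),\\
&\int(\alpha_1-\alpha_2)=\tfrac14\big(\|\alpha_1'\|_0^2-\|\alpha_2'\|_0^2\big)\ne0 .
\end{aligned}
\end{equation}
The corresponding pairs $(\alpha_1',\alpha_2')$ are dense in real $H^s\times H^s$.
\end{lemma}

\begin{proof}
For $\alpha\in\So$ put $m_j(t)=c_j(\Pi\alpha(t))$. We have $\partial_t\Pi\alpha(t)=-i\partial_x^2\Pi\alpha(t)-\Pi(u^2)$ and $c_j(\alpha(t))=2\re m_j$. Hence
\begin{align}
m_j'&=-i(j-1)(j-2)m_{j-2}-c_j(\Pi u^2),\label{m1}\\
\frac d{dt}c_j(\alpha(t))&=2(j-1)(j-2)\im m_{j-2}-\sum_{\substack{k+l=j-2\\k,l\ge3}}kl\,c_k(\alpha(t))c_l(\alpha(t)).\label{m2}
\end{align}
In particular $m_1(t)=\frac i{2\pi}(\int\alpha-t\|a\|_0^2)$, and
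\begin{equation}\label{c3}
c_3(\alpha(t))=c_3(\alpha)+\frac{2t}\pi\int\alpha-\frac{t^2}\pi\|a\|_0^2 .
\end{equation}

Derivatives of test functions are dense in $H^s$. So it suffices to approximate $(\alpha_0',\alpha_2')$, where $\alpha_0,\alpha_2\in C_0^\infty$ and $\|\alpha_0'\|_0\ne\|\alpha_2'\|_0$. Choose real $\theta_\tau\in C_0^\infty$, linear in $\tau\in\R^{n-2}$, with $\int y^j\theta_\tau=\tau_j$ for $0\le j\le n-3$. Put
\[
\alpha_1(y)=\alpha_0(y)+\ell^{-1}\theta_\tau(y/\ell),
\]
and let $\ell\to\infty$ with $\tau$ bounded. Then $\alpha_1'\to\alpha_0'$ in $H^s$, $\|\alpha_1'\|_1\le C$, and $\|\alpha_1'\|_j\le C\ell^{j-3/2}$ for $j\ge2$.

Consider the evolution of $\alpha_1$ for $0\le t\le1/2$. Lemmas \ref{L1} and \ref{L2} give $c_j(\Pi u^2)=O(\ell^{j-3/2})$ for $j\ge2$. By \eqref{m1} and induction,
\[
m_j(t)=\frac i{2\pi}\ell^{j-1}\tau_{j-1}+O(\ell^{j-3/2}),\qquad2\le j\le n-2 .
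\]
By \eqref{m2} and induction, $c_j(\alpha_1(t))=O(\ell^{j-3})$ for $3\le j\le n$, and the sum in \eqref{m2} is $O(\ell^{j-8})$. Therefore, for $3\le j\le n$,
\[
\ell^{3-j}c_j\big(S(\alpha_1)-S(\alpha_2)\big)\longrightarrow\frac{(j-1)(j-2)}{2\pi}\,\tau_{j-3}+\mathrm{const}_j
\]
locally uniformly in $\tau$. The limit is an invertible affine map of $\R^{n-2}$. By Brouwer's theorem, for large $\ell$ the left hand sides vanish simultaneously at some $\tau$ in a fixed ball. The case $j=3$ and \eqref{c3} give the second line of \eqref{base}.
\end{proof}

\underline{Step 2: The nonlinear map}. For a compact interval $I$, let $C_I^\infty$ be the space of real smooth functions supported in $I$. On functions supported in $I$ the norm $\|\cdot\|_k$ is equivalent to the $H^k$-norm. Let
\[
E=\So\times C_I^\infty\times\Sigma_\R\times C_I^\infty .
\]
Each factor is the range of a projection of $\Sigma$ which is bounded in $\|\cdot\|_k$ for all $k\ge2$. For $C_I^\infty$, subtract from $\re f$ the Seeley extension of its restriction to $\R\setminus I$. So $E$ has smoothing operators as in \eqref{smooth}, if we take as its $k$-th norm the sum of the norms $\|\cdot\|_{k+2}$ of the components.

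For $w=(\alpha,\phi,\lambda,\chi)\in E$ put
\[
\alpha_1=\alpha+\phi,\quad\alpha_2=\alpha,\quad\psi=S(\alpha_1)-S(\alpha_2),\quad\Phi(w)=e^\lambda\psi+\chi\in\So .
\]
If $\Phi(w)$ has compact support, then so does $\psi$. The derivative of $\Phi$ is
\begin{equation}\label{dphi}
\Phi'(w)(v,\rho,\dot\lambda,e^\lambda\sigma)=e^\lambda\big(\mathcal Mv+S'(\alpha_1)\rho+\dot\lambda\psi+\sigma\big),
\end{equation}
where $\mathcal M=S'(\alpha_1)-S'(\alpha_2)$.

\begin{proposition}\label{P4}
There is an absolute constant $d_0$ with the following property. Let $\alpha_*\in\So$, and let $\phi_*\in C_0^\infty$ be real with $\int\phi_*\ne0$. If $I$ is large and $\delta$ is small, then $\Phi$ satisfies the hypotheses of Proposition \ref{P3} at $w_*=(\alpha_*,\phi_*,0,0)$ for every $d\ge d_0$.
\end{proposition}

The hypotheses on $\Phi$ and $\Phi'$ follow from Lemmas \ref{L1}, \ref{L2} and \eqref{taylor}. We construct $Q$ in Steps 3--5, for $w$ near $w_*$. The constants $C_k$ will depend on $w_*$ and $I$. The integers $d$ in the tame estimates will not, since they come from a fixed finite number of applications of the results of section 2.

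\vskip.1in
\underline{Step 3: The principal part of the derivative}. Let
\[
\Delta=-i(\overline{q_1}-\overline{q_2}),\qquad \tilde q=(q_1+q_2)/2 .
\]
By \eqref{lin},
\[
\mathcal Mv=\re\frac1{\pi i}\int\Delta\,(h_0+\tilde q)\,v'\,dy .
\]
By \eqref{coef},
\[
c_1^z\Delta=i(e^{-i\alpha_1}-e^{-i\alpha_2})=:\eta,\qquad c_1^y\Delta=\psi\,\omega,\quad\omega=\int_0^1e^{i(\beta_2+\theta\psi)}d\theta .
\]
Note that $\supp\eta\subset\supp\phi$ and $\psi\omega=O(z^{-3})$. Outside $\supp\phi$ we have $c_2^z\Delta=ie^{-i\alpha}\Pi\phi'$. Since $c_2(\Pi\phi')=-\frac i{2\pi}\int\phi$,
\[
c_0:=c_2^yc_2^z\Delta=\frac1{2\pi}\int\phi\neq0 .
\]
The kernel $\Delta-\eta(y)/(z-i)-\psi(z)\omega(z)/(y-i)$ is annihilated by $c_1^y$ and $c_1^z$, and its coefficient $c_2^yc_2^z$ is still $c_0$. By \eqref{J} in both variables, its product with $(1+y^2)(1+z^2)$ has the form
\[
c_0+\mu_0(y)+\nu_0(z)+\kappa_0(y,z),\qquad\mu_0,\nu_0\in\Sigma,\quad\kappa_0\in\mathcal K .
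\]
With $\mu=c_0+\mu_0$, $\nu=1+\nu_0/c_0$ and $\kappa=\kappa_0-\mu_0\nu_0/c_0$, we obtain
\begin{equation}\label{decomp}
\Delta=\frac{\mu(y)\nu(z)+\kappa(y,z)}{(1+y^2)(1+z^2)}+\frac{\eta(y)}{z-i}+\frac{\psi(z)\omega(z)}{y-i}.
\end{equation}
All the functions here are tame in $w$.

The last term of \eqref{decomp} contributes $\psi\,Gv$ to $\mathcal Mv$, where $G:\So\to\Sigma_\R$ is a tame family. It will be cancelled in \eqref{dphi} by $\dot\lambda=-Gv$. For the other two terms write $v'=(1+y^2)f$ and $\tilde\eta=(1+y^2)\eta$. By \eqref{J}, the identity $XW=W(X-D)$ and Lemma \ref{L1}(iii),
\begin{equation}\label{A}
J(\mathcal Mv-\psi Gv)=Af,\qquad Af\equiv2\re\big[\nu W\mu f+W(y-D+i)(\tilde\eta f)\big].
\end{equation}
The terms omitted come from the kernels $\kappa h_0$, $(\mu\nu+\kappa)\tilde q$ and $(X_z+i)(\tilde\eta\tilde q)$. In particular, $A$ is a tame family defined on all of $\Sigma_\R$.

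Next let $\rho\in C_I^\infty$. By \eqref{coef} and \eqref{J},
\[
\overline{q_1}=\frac{1-e^{-i\alpha_1(y)}}{z-i}+\frac{\gamma_0(y)+\kappa_1(y,z)}{1+z^2},\qquad\gamma_0\in\Sigma,\quad\kappa_1\in\mathcal K .
\]
We insert this in \eqref{lin2}. Up to an operator of order $0$, $JS'(\alpha_1)\rho$ equals
\[
2\re W\Big[\big((y-D)^2+1\big)\rho+(y-D+i)\big((1-e^{-i\alpha_1})D\rho\big)+\gamma_0D\rho\Big].
\]
Collecting the derivatives of $\rho$, we get
\begin{equation}\label{U}
JS'(\alpha_1)\rho=2\re W\big(e^{-i\alpha_1}D^2\rho+\gamma D\rho\big)+B\rho,
\end{equation}
where $B$ has order $0$ on $C_I^\infty$ and $\gamma=-2y+\gamma_0+(y-D+i)(1-e^{-i\alpha_1})$.

\vskip.1in
\underline{Step 4: A parametrix}. At $w=w_*$ the function $\mu(x)\nu(x)$ tends to $c_0\ne0$ at infinity. Fix a real $\zeta\in C_0^\infty$ equal to $1$ near its zeros, and assume that $I\supset\supp\zeta\cup\supp\phi_*$. For $w$ near $w_*$ the functions
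\[
\mu^\dagger=(1-\zeta)/\mu,\qquad\nu^\dagger=(1-\zeta)/\nu
\]
belong to $\C+\Sigma$ and are tame. Indeed, let $\mu_*$ be the value of $\mu$ at $w_*$, and fix $\vartheta\in\C+\Sigma$ equal to $1/\mu_*$ on $\supp(1-\zeta)$. Then $\mu^\dagger=(1-\zeta)\vartheta(1+\vartheta(\mu-\mu_*))^{-1}$, and Lemma \ref{L1}(i) applies. The same holds for $\nu^\dagger$.

Given $g\in\Sigma_\R$, put
\[
\Gamma=W^*(\nu^\dagger g),\qquad f=2\re(\mu^\dagger\Gamma).
\]
The function $\overline\Gamma$ has only negative frequencies and $W=W\Pi$. So its contribution to \eqref{A} passes through a Hankel operator, and is $\equiv0$. By Lemma \ref{L1} also $[\Pi,\nu^\dagger]\equiv0$ and $(\nu-1)W\zeta\equiv0$. Hence
\[
\nu W\mu f\equiv\nu W(1-\zeta)\Gamma\equiv(1-\zeta)\Pi g-W\zeta\Gamma .
\]
With $\eta_1=\tilde\eta\mu^\dagger$ and $\eta_0=\zeta-(y-D+i)\eta_1$, both supported in $I$, this gives
\begin{equation}\label{Af}
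Af\equiv g-\zeta g-2\re W(\eta_1D\Gamma+\eta_0\Gamma).
\end{equation}

We cancel $\zeta g$ by taking $\sigma=\zeta g/(1+z^2)$. To cancel the last term, let $\Lambda=1+|D|$ and
\begin{gather*}
\theta_1=e^{i\alpha_1}\eta_1,\qquad\theta_2=e^{i\alpha_1}(\eta_0-\gamma\theta_1)+\theta_1-2D\theta_1,\\
\rho=2\re\big(\theta_1\Lambda^{-1}\Gamma+\theta_2\Lambda^{-2}\Gamma\big)\in C_I^\infty .
\end{gather*}
If $\theta$ is supported in $I$, then $\theta\Lambda^{-j}$ has order $-j$, by the product estimate in $H^k$. Thus $B\rho\equiv0$. On positive frequencies
\[
D^2\Lambda^{-1}=D-1+\Lambda^{-1},\qquad D\Lambda^{-1}=1-\Lambda^{-1}.
\]
The contribution of $\overline\Gamma$ to \eqref{U} is again $\equiv0$. Therefore
\begin{align*}
JS'(\alpha_1)\rho&\equiv2\re W\Big[e^{-i\alpha_1}\big(\theta_1D\Gamma+(2D\theta_1-\theta_1+\theta_2)\Gamma\big)+\gamma\theta_1\Gamma\Big]\\
&=2\re W(\eta_1D\Gamma+\eta_0\Gamma).
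\end{align*}

It remains to recover $v$. A function $f\in\Sigma_\R$ has the form $v'/(1+y^2)$ with $v\in\So$ if and only if
\[
c_1(f)=\dots=c_5(f)=0,\qquad\int(1+y^2)f\,dy=0 .
\]
In that case $\|v\|_k\le C_k\|f\|_{k+3}$, by Hardy's inequality in the Fourier variable. These six conditions are continuous for $\|\cdot\|_5$. We enforce them by subtracting from $f$ its image under a fixed operator of rank six from $\Sigma^5$ to $\Sigma$. This does not affect \eqref{Af}.

We have constructed a tame family of linear maps $g\mapsto(v,\rho,\sigma)$ such that
\begin{equation}\label{param}
J\big(\mathcal Mv-\psi Gv+S'(\alpha_1)\rho+\sigma\big)=g+K_wg,\qquad K_w\text{ of order }-1 .
\end{equation}
The formulas do not involve $I$, so $K_{w_*}$ does not depend on $I$.

\vskip.1in
\underline{Step 5: The right inverse}. Fix $k_0$ larger than the integer $d$ in the estimates for $K_w$. Then $K_w$ is bounded from $\Sigma^{k_0-1}$ to $\Sigma^{k_0}$, uniformly for $w$ near $w_*$ in $\|\cdot\|_{k_0+d}$. So it is compact on real $\Sigma^{k_0}$. It is also norm continuous in $w$ there, because $K_w(1-\re P_N)$ has norm $O(1/N)$ and $P_N$ has finite rank.

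We claim that the functions
\begin{equation}\label{dense}
J\big(S'(\alpha_1)\rho+\sigma\big),\qquad\rho,\sigma\in C_0^\infty\text{ real},
\end{equation}
are dense in real $\Sigma^{k_0}$. On $C_0^\infty$ the operator $J$ is multiplication by $1+z^2$, and $c_j(Je)=c_{j+2}(e)+c_j(e)$. So by \eqref{closure} it suffices to show that the functionals $\rho\mapsto c_j(S'(\alpha_1)\rho)$, $j\ge3$, are linearly independent. For $y$ in a compact set and $z\to+\infty$, expand
\[
|h_0+q_1|^2\sim\sum_{j\ge2}p_j(y)z^{-j}.
\]
The coefficient of $z^{-l}$ in $h_0$ is a polynomial with leading term $-y^{l-1}$, while $c_l^zq_1=O(1/|y|)$. Hence $p_j(y)=(j-1)y^{j-2}+O(|y|^{j-3})$ as $|y|\to\infty$. So $p_3,p_4,\dots$ are linearly independent modulo constants. Since $c_j(S'(\alpha_1)\rho)=-\frac1{2\pi}\int p_j\rho'$ by \eqref{lin}, the claim follows.

The operator $1+K_{w_*}$ is Fredholm of index zero. By the claim, there are $\rho_j,\sigma_j\in C_0^\infty$, $1\le j\le m$, whose images \eqref{dense} at $w_*$ form a basis of a complement of its range. Choose bounded functionals $l_1,\dots,l_m$ on real $\Sigma^{k_0}$ which restrict to a basis of the dual of its kernel. We now fix $I$ so large that it also contains the supports of all $\rho_j,\sigma_j$.

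Add $\sum l_j(g)\rho_j$ to $\rho$ and $\sum l_j(g)\sigma_j$ to $\sigma$. Then \eqref{param} holds with a new $K_w$, still compact and norm continuous on $\Sigma^{k_0}$. Now $1+K_{w_*}$ is injective, hence invertible. So for $w$ near $w_*$ in $\|\cdot\|_{k_0+d}$, the equation $g+K_wg=\tilde g$ has a unique solution, and $\|g\|_{k_0}\le C\|\tilde g\|_{k_0}$.

For $k>k_0$ we have
\[
\|K_wg\|_k\le C_k\big(\|g\|_{k-1}+(1+\|w\|_{k+d})\|g\|_{k_0}\big).
\]
By induction on $k$, $g\in\Sigma$ whenever $\tilde g\in\Sigma$. Absorbing $\|g\|_{k-1}$ by interpolation, we obtain
\[
\|g\|_k\le C_k\big(\|\tilde g\|_k+(1+\|w\|_{k+d})\|\tilde g\|_{k_0}\big).
\]

Given $e\in\So$, take $\tilde g=J(e^{-\lambda}e)$ and define
\[
Q(w)e=(v,\rho,-Gv,e^\lambda\sigma).
\]
By \eqref{dphi} and \eqref{param}, the functions $e^{-\lambda}\Phi'(w)Q(w)e$ and $e^{-\lambda}e$ have the same image under $J$. Both lie in $\So$, so they are equal. The required bound for $Q$ follows from the last inequality. This proves Proposition \ref{P4}.

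\vskip.1in
\underline{Step 6: Conclusion}. Fix an integer $d\ge\max(d_0,s+1)$. Lemma \ref{L3} with $n=34d$ gives real $\alpha_*,\phi_*\in C_0^\infty$ such that the pair $(\alpha_*+\phi_*,\alpha_*)$ satisfies \eqref{base}, and its derivatives are as close as we wish in $H^s$ to the given data.

Let $w_*=(\alpha_*,\phi_*,0,0)$. By \eqref{base} and \eqref{closure}, $\Phi(w_*)$ is a limit in $\Sigma^{34d}$ of real functions in $C_0^\infty$. By Propositions \ref{P3} and \ref{P4}, there is $w=(\alpha,\phi,\lambda,\chi)\in E$, arbitrarily close to $w_*$ in $\|\cdot\|_{2d}$, with $\Phi(w)\in C_0^\infty$.

Let $u_1,u_2$ be the solutions with data $a_1=\alpha'+\phi'$ and $a_2=\alpha'$. Then
\[
(u_1-u_2)(\cdot,0)=\phi',\qquad(u_1-u_2)(\cdot,1/2)=\big(e^{-\lambda}(\Phi(w)-\chi)\big)',
\]
and both functions are in $C_0^\infty$. This is (ii). If $w$ is close enough to $w_*$, then (iii) holds and $\|a_1\|_0\ne\|a_2\|_0$. Each $u_j$ is the derivative of a continuous curve in $\So$. So it has mean zero, and $(1+x^4)u_j$ is continuous in $t$ with values in $L^\infty$. This gives (i).

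Finally, $c_4(u(t))=-3c_3(\alpha(t))$. By \eqref{c3}, $c_4(u_1-u_2)$ is a quadratic polynomial in $t$ with leading coefficient $\frac3\pi(\|a_1\|_0^2-\|a_2\|_0^2)$, and it vanishes at $t_1$ and $t_2$. In the variables of \eqref{BO} this is \eqref{tail}. The proof of Theorem \ref{T1} is complete.

\section{Proof of Theorem \ref{T2}}

Let $I$ be a compact interval containing the support of $a_1-a_2$. By uniqueness for the IVP, $b_1\ne b_2$. On $\mathcal I$ the function $\Pi(b_1-b_2)$ is purely imaginary. By reflection it extends holomorphically across $\mathcal I$, so its zeros in $\mathcal I$ form a discrete set. If $b_1-b_2$ has compact support, then $\Pi(b_1-b_2)$ is holomorphic at infinity, and it has no real zeros outside a compact set. In (ii) the two times can be exchanged. So it suffices to prove that $b_1$ is analytic at each $z_0\in\mathcal I$ with $\Pi(b_1-b_2)(z_0)\ne0$.

Let $\beta$ be a real primitive of $b_1$, and put
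\[
g=e^{-i\beta},\qquad Y(z)=g(z)h_1(\cdot,z)\in L^2(I).
\]
By \eqref{N}, $\mathcal N$ equals a constant $\mathcal N_0$ on $\mathcal I$. Together with \eqref{ode}, this gives on $\mathcal I$
\begin{equation}\label{Y}
D_zY=(y-z)Y-g\overline{F_1},\qquad\int(a_1-a_2)Y\overline{h_2}\,dy=\mathcal N_0\,g .
\end{equation}
If $\mathcal N_0\ne0$, the second equation expresses $g$ in terms of $Y$. If $\mathcal N_0=0$, we differentiate it and use the first equation and \eqref{diff}:
\[
g\cdot\overline{2\pi i\,\Pi(b_1-b_2)}=\int(a_1-a_2)\,Y\,(y-z+D_z)\overline{h_2}\,dy .
\]
In both cases $g(z)=l_z(Y(z))$ near $z_0$, where $l_z$ is a bounded linear functional on $L^2(I)$.

By Proposition \ref{P1}, the functions $\overline{F_1}$, $\overline{h_2}$, $\partial_z\overline{h_2}$ and $\overline{\Pi(b_1-b_2)}$ are boundary values of functions which are continuous on the closed lower half-plane and holomorphic in its interior. Hence
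\[
D_zY=(y-z)Y-l_z(Y)\overline{F_1}
\]
is a linear differential equation in $L^2(I)$ whose coefficient is a bounded operator, continuous on a closed lower half-disc centered at $z_0$ and holomorphic inside.

Picard iteration along segments starting at $z_0$ extends $Y$ to this half-disc, continuously and holomorphically inside. So $g=l_z(Y)$ extends in the same way. Since $|g|=1$ on the diameter, the reflection principle shows that $g$ is analytic at $z_0$. Therefore so is $b_1=ig'/g$, which proves Theorem \ref{T2}.

\section{Proof of Theorem \ref{T3}}

Let $a\in\Sigma_\R$. By \eqref{inter} and $u_+(t)=\Omega_ta_+$,
\begin{equation}\label{poly}
c_j(u(t))=2\re\,c_1\big((X-2tL_a)^{j-1}a_+\big).
\end{equation}
This is a real polynomial in $t$ of degree less than $j$, whose coefficients depend continuously on $a\in\Sigma_\R$.

For (i), fix an integer $n\ge r$. The polynomials \eqref{poly} with $j\le n$ have $m=n(n+1)/2$ coefficients in all. Take $a=f+p$, where $p$ runs over a small sphere in an $(m+1)$-dimensional space of real test functions. By the Borsuk-Ulam theorem there is $p$ for which $f+p$ and $f-p$ give the same coefficients. Then $c_j(u_1(t)-u_2(t))=0$ for $j\le n$ and all $t$. So $x^n(u_1-u_2)=X^n(u_1-u_2)$, which belongs to $C(\R:L^2)$ by Lemma \ref{L2}.

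For (ii), each polynomial $c_j(u_1(t)-u_2(t))$ has infinitely many zeros, so it vanishes identically. Let $v=u_1-u_2$. Then $v$, $\partial_tv$ and $(u_1+u_2)v$ are Schwartz functions at every time. By \eqref{eq}, so is $\partial_x|D|v$. Thus $\widehat v$ and $\xi|\xi|\widehat v$ are both smooth, which forces $\widehat v$ to vanish to infinite order at $\xi=0$. At a time when $e^{\delta|x|}v\in L^2$ the function $\widehat v$ is analytic, so $v=0$ at that time. Hence $u_1\equiv u_2$.

\end{document}
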